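\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{\mathbb P}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\sq{\sqrt{q}}
\def\fq{\mathbb F_q}
\begin{document}
\title[Plane maximal curves and the Fermat curve]
{A short proof of the characterization of the Fermat curve among plane
maximal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A curve of genus $g$ over $\fq$ is maximal if it has $q+1+2g\sq$ rational
points. Cossidente, Hirschfeld, Korchm\'aros and Torres proved that, for
$q\ge121$, the only non-singular plane maximal curve of degree
$\frac12(\sq+1)$ is the Fermat curve. A short proof is given here, whose
main step is a comparison of exponents in one power series at an
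inflexion. The smaller fields are also settled: the characterization holds
for every odd square prime power $q$ except $q=49$, where it fails.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

By the Hasse--Weil bound, a curve of genus $g$ over $\fq$ has at most
$$
q+1+2g\sq
$$
rational points, and it is {\em maximal} when it has exactly this many.
Maximal curves of large genus tend to be determined by very little data.
The genus alone singles out the Hermitian curve \cite{rs} and, for $q$ odd,
the curve $y^{\sq}+y=x^{(\sq+1)/2}$ \cite{fgt}. This paper concerns another
quotient of the Hermitian curve, the Fermat curve $\cF$ given by
\begin{equation}\label{fermat}
X^{(\sq+1)/2}+Y^{(\sq+1)/2}+Z^{(\sq+1)/2}=0\, ,
\end{equation}
where $q$ is an even power of an odd prime.

\begin{theorem}\label{main}
Let $q\ne49$. Every non-singular plane maximal curve over $\fq$ of degree
$\frac12(\sq+1)$ is $\fq$-isomorphic to $\cF$.
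\end{theorem}

For $q\ge121$ this is the main result of Cossidente, Hirschfeld,
Korchm\'aros and Torres \cite{chkt}. Their preprint states it with no
condition on $q$, but the proof assumes $q\ge121$, and it is quoted with
that condition in \cite{akt} and \cite{kt2}. Some condition is necessary,
since a quartic from a family studied by Auer and Top \cite{at} is a
counterexample for $q=49$ (Proposition \ref{49}). The theorem of
\cite{chkt} is used in the classification results of Korchm\'aros and Torres
\cite{kt2} and of Tafazolian \cite{t}. For $\sq\ge67$, the far more general
and much longer work of Ma and Wang \cite[Thm.~A]{mw} shows that any maximal
curve of the same genus is a quotient of the Hermitian curve by a group of
order at most four.

The proof in \cite{chkt} has two stages, and that division is kept here.
The first stage identifies the linear series cut out by conics with
$|(\sq+1)P_0|$, where $P_0$ is a rational point. In \cite{chkt} this is done
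by computing the orders and Frobenius orders of the series and applying
Castelnuovo's bound. In \S\ref{s3} it comes from a single division with
remainder, except that $q=121$ needs one application of the St\"ohr--Voloch
bound. The device of adding intersection multiplicities to produce a
forbidden Weierstrass gap is a familiar one for maximal curves; see, for
instance, \cite{kt2}.

The second stage, which finds the equation, is the longer part of
\cite{chkt}. There the discriminant of the osculating conics is shown to be
the square of a cubic, with the help of Noether's $AF+BG$ theorem. The cubic
is written as a determinant, and a system of thirty-six coefficient
relations shows that it is a triangle. All of this is replaced by
Proposition \ref{split}, in which the expansion at one inflexion shows that
the equation has no mixed terms. The identity (\ref{rel}) from which that
proposition starts is not new. It is a form of the equation used in
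\cite[\S5]{chkt}, which goes back to Garcia and Voloch \cite{gv}, and of the
Hermitian relation of Korchm\'aros and Torres \cite{kt1}. It is derived here
directly from the seesaw principle.

The proof for $q\ge121$ is complete at the end of \S\ref{s5}, and it uses no
result of \cite{chkt}. The four smaller values of $q$ are treated in
\S\ref{s6}.

\smallskip\noindent
{\bf Convention.} Throughout, $p$ is an odd prime, $k=\bar{\mathbb F}_q$, and
$$
r=\sq=p^h\, ,\qquad n=\tfrac12(r+1)\, .
$$
Since $4n(n-1)=q-1$, the prime $p$ does not divide $n(n-1)$. The curve $\cX$
is a non-singular plane maximal curve over $\fq$ of degree $n$, with equation
$F(X,Y,Z)=0$ and affine equation $f(x,y)=F(x,y,1)=0$. Points are taken over
$k$, and {\em rational} means $\fq$-rational.

\section{Background}\label{s2}

Let $n\ge3$. Write $\Phi$ for the Frobenius morphism over $\fq$, write $H$
for a line section of $\cX$, and put $D=(r+1)P_0$ with $P_0$ a rational
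point. The following two properties hold on every maximal curve.
\begin{enumerate}
\item[(1)] For each point $P$ we have $rP+\Phi(P)\sim D$
\cite[Cor.~1.2]{fgt}.
\item[(2)] The Cartier operator $\cC$ on regular differentials satisfies
$\cC^h=0$ \cite[Thm.~3.3]{gt}. In terms of a local parameter $t$,
\begin{equation}\label{cartier}
\cC\Big(\sum a_it^i\,dt\Big)=\sum a_{pi+p-1}^{1/p}\,t^i\,dt\, ;
\end{equation}
hence no regular differential has a zero of order exactly $r-1$.
\end{enumerate}

The {\em order} of a form at $P\in\cX$ is the multiplicity of $P$ in the
divisor that the form cuts out. The point $P$ is an {\em inflexion} if its
tangent has order at least $3$ there, and the inflexion is {\em total} if
this order is $n$. We need three standard facts on non-singular plane
curves.
\begin{enumerate}
\item[(3)] The forms of any given degree cut out a complete linear series.
For degree $n-3$ this is the canonical series. In particular, if $n\ge4$,
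equivalent effective divisors of degree $2$ are equal.
\item[(4)] As $p\nmid 2(n-1)$, the inflexions are the zeros on $\cX$ of the
Hessian of $F$. So $\cX$ has at least one inflexion.
\item[(5)] A conic of order at least $3$ at an inflexion contains the
tangent there. Indeed, its restriction to the tangent is a quadratic form
with a triple zero.
\end{enumerate}

\section{The linear series cut out by conics}\label{s3}

The aim of this section is to show that $2H\sim D$.

\begin{lemma}\label{total}
If $r\ge13$, then every inflexion of $\cX$ is total.
\end{lemma}
\begin{proof}
Suppose that the tangent $L$ at $P$ has order $j$, where $3\le j\le n-1$.
Write
$$
r-1=2n-2=bj+a\, ,\qquad 0\le a<j\, ;
$$
then $b\ge2$. Choose lines $M$ and $N$ of orders $1$ and $0$ at $P$. If
$a+b\le n-3$, the form $L^bM^aN^{n-3-a-b}$ gives a regular differential of
order $r-1$ at $P$, contrary to \S\ref{s2}(2).

Hence $2(a+b)\ge2n-4=bj+a-2$, so $b(j-2)\le a+2\le j+1$. Therefore
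$$
(b-1)(j-2)\le3\, ,
$$
and equality requires $a=j-1$. If the inequality is strict, then $(b,j)$ is
$(2,3)$, $(3,3)$ or $(2,4)$, and $r\le(b+1)j\le12$, against the hypothesis.
Otherwise $(b,j)$ is $(4,3)$ or $(2,5)$, and $r=(b+1)j=15$, which is not a
prime power.
\end{proof}

\begin{lemma}\label{one}
If $n\ge4$ and $\cX$ has a total inflexion $P$, then $2H\sim D$.
\end{lemma}
\begin{proof}
Since $2H\sim(r+1)P$, \S\ref{s2}(1) gives $D-2H\sim\Phi(P)-P$. The point
$\Phi(P)$ is also a total inflexion, so $D-2H\sim\Phi^2(P)-\Phi(P)$. Thus
$2\Phi(P)\sim P+\Phi^2(P)$, and $\Phi(P)=P$ by \S\ref{s2}(3).
\end{proof}

\begin{proposition}\label{conics}
If $r\ge11$, then $2H\sim D$.
\end{proposition}
\begin{proof}
For $r\ge13$, combine \S\ref{s2}(4) with the two lemmas.

Let $r=p=11$, so that $\cX$ has degree $6$, genus $10$ and $342$ rational
points. Put $v=(1,x,y,x^2,xy,y^2)$, and let $v_i$ be its $i$-th Hasse
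derivative with respect to a separating variable. The Frobenius orders
$\nu_0<\dots<\nu_4$ of $|2H|$ are the integers $i\ge0$ for which $v_i$ is not
in the $k(\cX)$-span of $v^q,v_0,\dots,v_{i-1}$. By
\cite[Thm.~2.13, Cor.~2.6]{sv},
$$
5\cdot342\le18(\nu_0+\dots+\nu_4)+12(121+5)\, ,
$$
and at every rational point some conic has order at least $\nu_4+1$. The
inequality gives $\sum\nu_i\ge11$, so some $i<\nu_4$ is not a Frobenius
order. If $i$ is not a Frobenius order and $i+1<p$, then differentiating the
linear relation shows that $i+1$ is not one either. Hence $\nu_4\ge11$, and
some conic cuts out $12P_0=D$.
\end{proof}

\section{The equation at an inflexion}\label{s4}

In this section we assume only that $n\ge3$ and $2H\sim D$. By
\S\ref{s2}(1),(3), each divisor $rP+\Phi(P)$ is then cut out by a conic,
which is unique because $n\ge3$.

\begin{lemma}\label{flex}
Every inflexion of $\cX$ is total and rational.
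\end{lemma}
\begin{proof}
Let $P$ be an inflexion with tangent $L$. By \S\ref{s2}(5), the conic cutting
out $rP+\Phi(P)$ contains $L$. Its other component has order at least
$r-n\ge2$ at $P$, so it is $L$ again. Thus $rP+\Phi(P)$ is twice the divisor
cut out by $L$. As $r$ is odd, $\Phi(P)=P$ and $L$ cuts out $nP$.
\end{proof}

\begin{lemma}\label{identity}
Choose coordinates over $\fq$ in which $O=(0:0:1)$ is an inflexion with
tangent $Y=0$. There are $Q_1,\dots,Q_5\in k[x,y]$ of degree at most $2$,
with $Q_1(0,0)=Q_2(0,0)=0$, such that on $\cX$
\begin{equation}\label{rel}
y^2+x^rQ_1+x^{2r}Q_2+y^r(Q_3+x^rQ_4+y^rQ_5)=0\, .
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi(X:Y:Z)=(X^r:Y^r:Z^r)$ and $\cX'=\pi(\cX)$; the equation of $\cX'$ is
obtained by raising the coefficients of $F$ to the $r$-th power. Then
$\pi^2=\Phi$, and the maps $\pi:\cX\to\cX'$ and $\pi:\cX'\to\cX$ are purely
inseparable of degree $r$. On $\cX'\times\cX$ take the sum of their graphs,
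$$
\Gamma=\{(\pi(P),P):P\in\cX\}+\{(R,\pi(R)):R\in\cX'\}\, .
$$
The restriction of $\Gamma$ to $\{\pi(P)\}\times\cX$ is $rP+\Phi(P)$, and its
restriction to $\cX'\times\{\Phi(P)\}$ is $r\pi(P)+\pi(\Phi(P))$. The first
is cut out by a conic, and the second by the conjugate conic. So the line
bundle $\cO(\Gamma)\otimes\cO(-2,-2)$ is trivial on all fibres of both
projections. By the seesaw principle \cite[\S5]{m}, it is trivial. Since
$$
H^0(\cX'\times\cX,\cO(2,2))=H^0(\cX',\cO(2))\otimes H^0(\cX,\cO(2))\, ,
$$
it follows from \S\ref{s2}(3) that $\Gamma$ is cut out by a form of bidegree
$(2,2)$. Write this form as $B(u,v;x,y)$ in affine coordinates.

By Lemma \ref{flex}, for $P=O$ both of the conics above are the doubled
tangent. Hence, after scaling $B$, we have $B(0,0;x,y)=y^2$ and
$B(u,v;0,0)=cv^2$ with $c\in k$. Let $Q_1,\dots,Q_5$ be the coefficients of
$u,u^2,v,uv,v^2$ in $B$. Then $Q_1$ and $Q_2$ vanish at the origin, and
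(\ref{rel}) says that $B$ vanishes on the first graph.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{split}
In suitable coordinates, $F=X^n+G(Y,Z)$.
\end{proposition}
\begin{proof}
Take coordinates as in Lemma \ref{identity}. Since $O$ is a total inflexion
and a non-singular point, after scaling $y$ the equation of $\cX$ is
\begin{equation}\label{eq}
y=x^n+\sum c_{ij}x^iy^j\qquad(j\ge1,\quad 2\le i+j\le n)\, .
\end{equation}
The substitution $Z\mapsto Z+\lambda X$ subtracts $(n-1)\lambda$ from
$c_{11}$. The substitution $X\mapsto X+\mu Y$ adds $n\mu$ to $c_{n-1,1}$ and
does not change $c_{11}$. Both preserve the shape of (\ref{eq}), so with
$\lambda,\mu\in\fq$ we can arrange that
\begin{equation}\label{norm}
c_{11}=c_{n-1,1}=0\, .
\end{equation}
We show that now $c_{ij}=0$ whenever $i>0$.

Suppose not. For $0<i<n$ the numbers $i+nj$ are distinct. Fix the pair
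$(i,j)$ with $i>0$ and $c_{ij}\ne0$ for which $m=i+nj$ is least. Expand
$y=x^n+\cdots$ as a power series in $x$, and let $w=x^n+\cdots$ be the
solution of
$$
w=x^n+c_{02}w^2+\dots+c_{0n}w^n\, .
$$
Note that $w$ is a power series in $x^n$. Subtracting this equation from
(\ref{eq}) shows that $y-w$ is a unit times the sum of the mixed terms of
(\ref{eq}). So $y-w$ has order $m$, and $y^2-w^2$ has order $m+n$. Since
$m+n<m+r$ and $m+n\le n^2+1<rn$, comparison with (\ref{rel}) shows that
$$
S=w^2+x^rQ_1(x,w)+x^{2r}Q_2(x,w)
$$
has order exactly $m+n=i+n(j+1)$.

Now $w^2$ is a series in $x^n$, and $S-w^2$ is a linear combination of the
series
$$
x^{\alpha r+a}w^b\, ,\qquad \alpha\in\{1,2\}\, ,\quad 1\le a+b\le2\, .
$$
As $r=2n-1$, every exponent in such a series has the form
\begin{equation}\label{exp}
a-\alpha+ne\, ,\qquad e\ge2\alpha+b\, .
\end{equation}
The only one of these series with $a>\alpha$ is $x^{2n+1}$. It cannot be
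cancelled, since each of the others is $x^{2n}$ or has order at least $3n-1$.
So, if it occurred, then $m\le n+1$ and $(i,j)=(1,1)$, contrary to
(\ref{norm}).

Since $n\nmid m$, the leading term of $S$ must therefore come from a series
with $a<\alpha$. Equating $i+n(j+1)$ with (\ref{exp}) gives $i=n+a-\alpha$
and $j=e-2\ge2\alpha+b-2$. Hence
$$
n\ge i+j\ge n+(\alpha-1)+(a+b-1)\, .
$$
This forces $\alpha=1$, so $a=0$ and $(i,j)=(n-1,1)$, again contrary to
(\ref{norm}).
\end{proof}

\section{Proof of the main result}\label{s5}

\begin{theorem}\label{criterion}
If $n\ge3$ and $2H\sim D$, then a projectivity defined over $\fq$ maps $\cF$
onto $\cX$.
\end{theorem}
\begin{proof}
By Proposition \ref{split}, we may take $F=X^n+G$ with
$G=\sum g_iY^iZ^{n-i}$. The binary form $G_{YY}G_{ZZ}-G_{YZ}^2$ has a zero in
$\P^1(k)$. A linear change of $Y,Z$ over $k$ moves this zero to $(0:1)$, and
then
$$
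2ng_0g_2=(n-1)g_1^2\, .
$$
Here $g_0\ne0$, for otherwise $g_1=0$ and $\cX$ is singular at $(0:0:1)$. A
substitution $Z\mapsto Z+\lambda Y$, which keeps the zero at $(0:1)$, makes
$g_1=0$, and hence $g_2=0$. Let $\xi^n=-g_0$. On the line $X=\xi Z$ the form
$F$ becomes
$$
g_3Y^3Z^{n-3}+\dots+g_nY^n\, ,
$$
so $(\xi:0:1)$ is an inflexion. By Lemma \ref{flex} it is total. Therefore
$F=X^n+g_nY^n+g_0Z^n$, and some projectivity $T$ over $k$ maps $\cF$ onto
$\cX$.

The points $(0:\zeta:1)$ and $(\zeta:0:1)$ with $\zeta^n=-1$ are inflexions
of $\cF$, and they are rational since $\zeta^{r+1}=1$. Two values of $\zeta$
give four points, no three of which are collinear. Their images under $T$
are inflexions of $\cX$, so they are rational by Lemma \ref{flex}. Hence, in
the original coordinates of $\cX$, the map $T$ is defined over $\fq$.
\end{proof}

Proposition \ref{conics} and Theorem \ref{criterion} together prove Theorem
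\ref{main} for $q\ge121$.

\section{Small fields}\label{s6}

The remaining values of $q$ are $9$, $25$, $49$ and $81$. If $q=9$, then
$\cX$ and $\cF$ are conics, and both are $\fq$-isomorphic to $\P^1$. If
$q=25$, then $\cX$ has genus $1$. Embed it in the plane by $|3P_0|$; then
$2H\sim6P_0=D$, and Theorem \ref{criterion} applies. If $q=81$, then
\S\ref{s2}(4), Lemma \ref{one} and Theorem \ref{criterion} reduce Theorem
\ref{main} to the following lemma.

\begin{lemma}\label{81}
If $q=81$, then every inflexion of $\cX$ is total.
\end{lemma}
\begin{proof}
Here $p=3$, $n=5$ and $\cC^2=0$. Identify a quadratic form $Q$ with the
regular differential $Q(x,y,1)\,dx/f_y$. The formula of St\"ohr and Voloch
\cite[Thm.~1.1]{sv2} says that, if $QF^2=\sum e_{a,b,c}X^aY^bZ^c$, then
\begin{equation}\label{formula}
\cC(Q)=\sum e_{3a+2,\,3b+2,\,3c+2}^{1/3}\,X^aY^bZ^c\, .
\end{equation}
From (\ref{cartier}) we also have the following.
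\begin{enumerate}
\item[$(*)$] If $Q$ has order exactly $2$ at a point, then $\cC(Q)$ does not
vanish there. So no form in the image of $\cC$ has order exactly $2$ at any
point.
\end{enumerate}
Suppose that $P=(0:0:1)$ is an inflexion, with tangent $Y=0$, that is not
total.

(a) {\em The tangent.} As $Y^2$ has order at least $6$ at $P$, the form
$\cC(Y^2)$ has order at least $2$ there, and so at least $3$ by $(*)$. By
\S\ref{s2}(5) it is divisible by $Y$. Hence, by $(*)$ again, the tangent has
no simple intersection with $\cX$. It therefore cuts out $3P+2A$, and we may
assume that $A=(1:0:0)$ and
$$
F\equiv X^3Z^2+Y\sum_{i=0}^4b_iX^iZ^{4-i}\pmod{Y^2}\, .
$$
Since $P$ and $A$ are non-singular, $b_0b_4\ne0$.

(b) {\em A common zero of the image of $\cC$.} For $\lambda\in k$,
(\ref{formula}) gives
$$
\cC(XY+\lambda YZ)\equiv-b_4^{1/3}X^2-(b_1+\lambda b_2)^{1/3}XZ\pmod Y\, .
$$
This form never has order $2$ at $P$, so $b_2=0$ and $b_1\ne0$. Consequently
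$f^2\equiv y^2(b_0+b_1x)^2$ modulo $(x^3,y^3)$, and (\ref{formula}) gives
$$
\big(\cC(Q)(0,0,1)\big)^3=Q(b_0,0,-b_1)
$$
for every $Q$. As $\cC^2=0$, every form in the image of $\cC$ vanishes at the
point $E=(b_0:0:-b_1)$, which is not on $\cX$.

(c) {\em The shape of $F$.} For this step only, take $E$ as the origin, with
$f(0,0)=1$. By (b), the coefficient of $x^2y^2$ in $Qf^2$ is zero for every
$Q$ of degree at most $2$. So, modulo $(x^3,y^3)$, we have $f^2\equiv\ell$
with $\deg\ell\le1$, and $f\equiv f^4\equiv\ell^2$. Thus $x^2y$, $xy^2$ and
$x^2y^2$ do not occur in $f$; that is, $F$ lies in the ideal $(X^3,Y^3,Z^3)$.
This ideal is unchanged by linear substitutions. Hence, in the coordinates
of (a), there are linear forms $l_i$ with
$$
F=l_1^3X^2+l_2^3XZ+l_3^3Z^2+l_4^3XY+l_5^3YZ+l_6^3Y^2\, .
$$

(d) {\em The contradiction.} By (a), $l_1\equiv l_2\equiv0$ and
$l_3\equiv X$ modulo $Y$, while $l_4(1,0,0)^3=b_4\ne0$. By (\ref{formula}),
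$$
\cC(Y^2)=l_2^2-l_1l_3\, ,\qquad \cC(Z^2)=l_4^2-l_1l_6\, .
$$
If $l_1\ne0$, then $\cC(Y^2)$ has order $2$ at $A$; so $l_1=0$. Now
$\cC(Y^2)=l_2^2$ is a scalar multiple of $Y^2$, and $\cC^2=0$ gives $l_2=0$.
Therefore $F_X=l_4^3Y$. At a point of $\cX$ on the line $l_4=0$, the tangent
thus passes through $A$, and so it differs from that line. Hence
$\cC(Z^2)=l_4^2$ has order exactly $2$ at such a point, contrary to $(*)$.
\end{proof}

This completes the proof of Theorem \ref{main}. It remains to justify the
exclusion of $q=49$.

\begin{proposition}\label{49}
The quartic $\cY$ with equation
$$
X^4+Y^4+Z^4=3(X^2Y^2+Y^2Z^2+Z^2X^2)
$$
is non-singular and maximal over $\mathbb F_{49}$. It is not isomorphic to
the Fermat quartic, even over $\bar{\mathbb F}_7$.
\end{proposition}
\begin{proof}
Auer and Top \cite{at} show that, in odd characteristic and for
$\lambda\ne-3,0,1$, the quartic
$$
X^4+Y^4+Z^4=(\lambda+1)(X^2Y^2+Y^2Z^2+Z^2X^2)
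$$
is non-singular, and that its Jacobian is isogenous over the ground field to
the cube of the elliptic curve $(\lambda+3)y^2=x(x-1)(x-\lambda)$. Take
$\lambda=2$ over $\mathbb F_7$. After a translation the elliptic curve is
$5y^2=x^3-x$, which has $8$ points because $-1$ is not a square in
$\mathbb F_7$. Its Frobenius eigenvalues are therefore $\pm\sqrt{-7}$. So
$\cY$ has $49+1+6\cdot7$ points over $\mathbb F_{49}$ and is maximal.

Let $s_1,s_2,s_3$ be the elementary symmetric functions of $X^2,Y^2,Z^2$. In
characteristic $7$, the curve $\cY$ is defined by $s_1^2+2s_2$. The Hessian
matrix of this form has diagonal entries $s_1+4X^2$, $s_1+4Y^2$, $s_1+4Z^2$
and off-diagonal entries $2XY$, $2YZ$, $2ZX$, so its determinant is
$$
5s_1^3+5s_1s_2+4s_3\, .
$$
Both forms vanish when $(s_1,s_2,s_3)=(1,3,2)$, that is, when $X^2,Y^2,Z^2$
are the three roots, in any order, of
$$
t^3-t^2+3t-2=(t+1)(t^2-2t-2)\, .
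$$
These roots are distinct and non-zero, with sum $1$, so we obtain
$6\cdot4=24$ distinct inflexions of $\cY$. The Fermat quartic has only $12$,
namely its points on $XYZ=0$. Non-singular plane quartics are canonically
embedded, so any isomorphism between them is a projectivity. Hence the two
curves are not isomorphic.
\end{proof}

\end{document}
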